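\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{disc}[thm]{Discussion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\SH}{\on{SH}}
\newcommand{\Coh}{\on{\mathsf{Coh}}}
\newcommand{\Perf}{\on{\mathsf{Perf}}}
\newcommand{\Sing}{\on{\mathsf{Sing}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Four}{\on{Four}}
\newcommand{\fib}{\on{fib}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Hom}{\on{Hom}}
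\newcommand{\Ext}{\on{Ext}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
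\newcommand{\tw}[1]{\langle #1\rangle}

\title{A motivic microlocal Feigin--Tsygan--Preygel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a quasi-smooth derived algebraic space over a regular base of any characteristic. We define the microlocal homology of $Z$ with coefficients in a motivic spectrum. We prove that it computes a localizing invariant of the category of coherent complexes with any prescribed singular support, as soon as the invariant satisfies the analogues of the theorems of Feigin--Tsygan and of Preygel. This gives integral formulas for homotopy $K$-theory over every such base, and for topological $K$-theory over $\C$. Schefers' theorem on the periodic cyclic homology of complex global complete intersections is a special case. The global step shows that $Z$ has a smooth cover by a stacky global complete intersection which splits up to $\A^1$-homotopy.
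\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A quasi-smooth derived scheme $Z$ carries one category for each closed conic subset $\Lambda\subset T^*[-1]Z$: the category $\Coh_\Lambda(Z)$ of coherent complexes with singular support in $\Lambda$ \cite{AG}. The zero section gives $\Perf(Z)$, and the whole space gives $\Coh(Z)$. Over $\C$, the periodic cyclic homologies of these two categories are the periodized cohomology \cite{FT} and Borel--Moore homology \cite{Pr} of $Z$. For global complete intersections, Schefers \cite{Sch23} filled in the range between them. The answer is Nadler's microlocal homology.

The two extreme theorems have counterparts for $K$-theory, due to Cisinski and Quillen, which hold integrally and in all characteristics. Schefers' proof uses twisted de Rham complexes and does not reach that setting. We show that, for any localizing invariant and over any regular base, \emph{the two extreme cases imply all the others}. No global presentation of $Z$ is needed.

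\subsection{Background}

\subsubsection{The theorem of Schefers}
Let $Z$ be the derived zero locus of $f\colon X\to V$, where $X$ is a smooth complex variety of dimension $m$ and $V=\A^r$. Then $T^*[-1]Z$ is the critical locus of $w(x,\xi)=\xi(f(x))$ on $X\times V^\vee$, and it carries the perverse sheaf of vanishing cycles $\varphi_{T^*[-1]Z}$. The main result of \cite{Sch23} identifies $\HP(\Coh_\Lambda(Z))[m+r]$ with $(\Gamma_\Lambda\varphi_{T^*[-1]Z})[u^{\pm1}]$, after a second periodicity variable $\beta$ is adjoined and both sides are completed in $u/\beta$. It is derived from an equivalence of sheaves on the conic Zariski topology. That paper asks whether $\beta$ can be removed.

\subsubsection{Microlocal homology}
Kinjo \cite{Ki} and Schefers \cite{Sch22} showed that $\varphi_{T^*[-1]Z}$ is the Fourier transform of a Verdier specialization. Khan and Kinjo \cite{KK} use this description to define microlocalization and microlocal homology for complex quasi-smooth stacks. We transcribe their construction to motivic homotopy theory. For a motivic spectrum $\bE$ over a base $S$ we obtain an object $\mu_Z(\bE)$ on $[T^*[-1]Z/\Gm]$. With $\rho$ the projection to $Z$, we put
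\[
\cH^\Lambda_Z(\bE)=\rho_*\Gamma_\Lambda\,\mu_Z(\bE)\in\SH(Z),\qquad H^\Lambda(Z;\bE)=\Gamma(Z,\cH^\Lambda_Z(\bE)).
\]
For the zero section this is the $\bE$-cohomology of $Z$. For the whole space it is a Thom twist of Borel--Moore $\bE$-homology (Corollary \ref{cor:ends}).

\subsubsection{Realizations of singularity categories}
Blanc, Robalo, To\"en and Vezzosi \cite{BRTV} computed the motivic realization of the singularity category of a hypersurface. Pippi \cite{Pi} extended this to zero loci of sections of vector bundles, using a theorem of Orlov \cite{Or} and Burke--Walker \cite{BuW}. These are the closest earlier results over a general base. They concern $\Coh(Z)/\Perf(Z)$ for a given presentation of $Z$, and our local computation away from the zero section follows their method. Over $\C$, P\u{a}durariu and Toda \cite{PT} relate the topological $K$-theory of matrix factorizations to vanishing cycles.

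\subsection{Main results}
Let $S$ be a regular noetherian scheme of finite dimension. Let $Z$ be a quasi-compact, quasi-separated derived algebraic space which is quasi-smooth over $S$, and let $\Lambda\subset T^*[-1]Z$ be any closed conic subset.

\begin{mainthm}[Corollaries \ref{cor:KH} and \ref{cor:top}]\label{main1}
There is an equivalence of spectra
\[
\KH(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\KGL).
\]
If $S=\Spec\C$, there are also equivalences
\[
\Ktop(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\KU),\qquad \HP(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\C)[u^{\pm1}].
\]
For a complex global complete intersection, $H^\Lambda(Z;\C)\simeq(\Gamma_\Lambda\varphi_{T^*[-1]Z})[r-m]$, and $H^\Lambda(Z;\KU)$ is the complex $K$-theory of the pair $(Y_+,Y_+\setminus\Lambda)$, where $Y_+=w^{-1}(\mathbb R_{\geq0})$.
\end{mainthm}

All three equivalences come from one statement about sheaves. Let $E$ be a localizing invariant of $\Perf(S)$-linear categories. Consider two conditions, which are made precise in Definition \ref{def:FTP}.
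\begin{itemize}
\item[(FT)] On quasi-smooth spaces, $E(\Perf(-))$ is the cohomology theory of the motivic spectrum $\bE\in\SH(S)$ that represents it on smooth spaces.
\item[(P)] If $Z$ is the derived zero locus of $X\to\A^r$ with $X$ smooth and affine, then $E(\Coh(Z))\to E(\Perf(X\text{ on }Z))$ is an equivalence.
\end{itemize}
These are the theorems of Feigin--Tsygan and of Preygel for $E$.

\begin{mainthm}[Theorem \ref{thm:main}]\label{main2}
Suppose that $E$ satisfies {\rm(FT)} and {\rm(P)}. Then the presheaf $U\mapsto E(\Coh_\Lambda(U))$ on smooth $Z$-spaces, with its Bott maps, is an object of $\SH(Z)$. It is equivalent to $\cH^\Lambda_Z(\bE)$, naturally in $\Lambda$.
\end{mainthm}

\begin{disc}
Main Theorem \ref{main1} contains the theorem of \cite{Sch23}, without $\beta$ and without completion. Its main new cases are the integral ones, which include positive and mixed characteristic. Rationally they give a microlocal Riemann--Roch isomorphism with motivic cohomology. Neither (FT) nor (P) can be dropped from Main Theorem \ref{main2}, and the formula for $E(\Coh_\Lambda(Z))$ fails for Deligne--Mumford stacks; see \S\ref{ssec:sharp}.
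\end{disc}

\begin{rem}
When $Z$ is presented as a global complete intersection, our equivalence is canonical. In general it is built from an auxiliary choice, and we do not prove that it is independent of that choice. Also, we compare $H^\Lambda(Z;\C)$ with a perverse sheaf of vanishing cycles only for global complete intersections.
\end{rem}

\subsection{Methods}
For a global complete intersection, we identify both sides of Main Theorem \ref{main2} with sections of one object $\phi_w$ on $X\times[V^\vee/\Gm]$. The difficulty is to glue. Our objects are not perverse sheaves, so compatibility on double overlaps does not suffice.

We avoid gluing altogether. The Weil restriction of $Z$ along $0\colon S\to\A^r$ classifies pairs $(f\colon X\to\A^r,\ Z(f)\to Z)$. Its smooth locus is a higher Artin stack, whose zero fiber $M_r$ is a global complete intersection and is smooth over $Z$. An argument with joins shows that $M_r\to Z$ has a section in the motivic homotopy category for some $r$. Hence two motivic spectra on $Z$ which become equivalent on $M_r$ are equivalent. This serves as a Jouanolou device which needs no ample line bundle.

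\subsection{Structure of the paper}
Section \ref{sec:conv} fixes conventions. Section \ref{sec:mu} defines microlocal homology and computes it on charts. Section \ref{sec:descent} proves the descent statement. Sections \ref{sec:orlov} and \ref{sec:compare} treat the categorical side on charts. Section \ref{sec:main} proves the main theorems. Appendix \ref{sec:ss} reviews singular support over $S$.

\section{Conventions and notation}\label{sec:conv}

\subsection{Geometry}
Fix $S$ as above. A \emph{stack} is a derived higher Artin stack locally almost of finite type over $S$. A \emph{space} is a stack which is a quasi-compact, quasi-separated derived algebraic space. Products, smoothness and quasi-smoothness are relative to $S$ by default, and zero loci are derived.

A map is quasi-smooth if it is locally of finite presentation and its shifted tangent complex $\TT[1]$ is connective. For $Z$ quasi-smooth, put $\Ob_Z=H^1(\TT_{Z/S})$ and $T^*[-1]Z=\Spec\Sym\Ob_Z$. Both commute with smooth base change in $Z$. We write $\Lambda$ also for the preimages of a closed conic subset $\Lambda$, and $Z$ for the zero section.

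A \emph{chart} is a smooth stack $X$ with a map $f\colon X\to V=\A^r$, $r\geq1$. Its zero locus $Z(f)$ is quasi-smooth. The surjection $V\otimes\cO\to\Ob_{Z(f)}$ identifies $T^*[-1]Z(f)$ with $\{(x,\xi): f(x)=0,\ \xi\circ d_xf=0\}\subset X\times V^\vee$. Every quasi-smooth scheme is Zariski locally of the form $Z(f)$ with $X$ an affine scheme.

A \emph{vector bundle stack} is the total space of a connective perfect complex. We call a map \emph{acyclic} if it is a composite of torsors under vector bundle stacks. Over an affine scheme such a torsor is trivial, and it is $\A^1$-contractible by scaling.

\subsection{Motivic spectra}
For a stack $Y$, let $\Sm_Y$ be the $\infty$-category of spaces smooth over $Y$. A \emph{prespectrum} on $Y$ is a sequence of presheaves of spectra $F_n$ on $\Sm_Y$, with maps $F_n(U)\to\fib(F_{n+1}(\PP^1_U)\to F_{n+1}(\infty_U))$. It belongs to $\SH(Y)$ if the $F_n$ are $\A^1$-invariant Nisnevich sheaves and these maps are equivalences.

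Every stack has a smooth atlas with Nisnevich-local sections.\footnote{The argument is that of \cite[\S6]{LMB}. Let $U\to Y$ be a smooth atlas of an $n$-Artin stack. Let $C_d\to B_d$ be the tautological \'etale cover of the scheme of separable monic polynomials of degree $d$. The Weil restriction $U_d$ of $C_d\times U$ along $C_d\times Y\to B_d\times Y$ is, \'etale locally on $B_d$, the product of $B_d$ with a fiber power of $U$ over $Y$. So it is smooth over $Y$ and $(n-1)$-Artin. Each field-valued point of $Y$ lifts to some $U_d$. Now use induction and Hensel's lemma.}
Thus a map $U'\to U$ in $\Sm_Y$ is locally a section of a smooth map followed by a smooth map: lift its graph to an atlas of $U'\times_YU$. It follows that $\SH(Y)=\lim_{U\in\Sm_Y}\SH(U)$.

These categories depend only on classical truncations and carry the six operations \cite{CD,KhThesis,KhLisse,CDA}. We use localization, smooth and proper base change, and the following two properties.
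\begin{itemize}
\item If $h$ is acyclic, then $\mathrm{id}\to h_*h^*$ is an equivalence.
\item If $h$ is smooth, then $h^!\simeq h^*\tw{\LL_h}$. Here $\tw{-}$ is the Thom twist, and $\tw{r}=(r)[2r]$.
\end{itemize}
Purity and localization imply that, for $j\colon\Gm\to\A^1$ and any $F$,
\begin{equation}\label{eq:kunneth}
F\boxtimes j_*\mathbf 1\simeq(\mathrm{id}\times j)_*(F\boxtimes\mathbf 1).
\end{equation}
We write $F|_C$ for $*$-pullback, $\bE_Y$ or $\bE$ for the pullback of $\bE\in\SH(S)$, and $\Gamma_C=i_*i^!$ for a closed substack $i\colon C\to Y$. The spectrum of global sections of $\Gamma_CF$ is $\Gamma_C(Y,F)$.

\subsection{Two lemmas}
The first is the usual contraction lemma.

\begin{lem}\label{lem:contract}
Let $\pi\colon Y\times[\A^r/\Gm]\to Y\times B\Gm$ be the projection. Then $\pi_*F\to0^*F$ is an equivalence for all $F$.
\end{lem}

\begin{proof}
By localization, we must show $\pi_*j_!G=0$, where $j$ is the inclusion of $Y\times\PP^{r-1}$. The blow-up of the zero section is proper, so we may replace $\pi$ by the resulting line bundle $\ell$ over $Y\times\PP^{r-1}\times B\Gm$. Now $G=j^*\ell^*G'$ with $G'=G\boxtimes\mathbf1$, and $\ell_*j_!j^*\ell^*G'=\fib(\ell_*\ell^*G'\to G')=0$.
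\end{proof}

\begin{lem}\label{lem:boundary}
Let $\bar b\colon\bar Y\to Y$ be a proper map of schemes which is an isomorphism over an open set $O$. Let $C\subset Y$ be closed, let $Y'\subset\bar Y$ be an open set containing $O$, and put $b=\bar b|_{Y'}$. Suppose that each point of $\bar Y\setminus Y'$ has a neighborhood $Y_0\times\A^1$ which meets $Y'$, $O$ and $\bar b^{-1}C$ in sets of the form $Y_0\times\Gm$, $O_0\times\Gm$ and $C_0\times\A^1$. Let $j,j',\bar\jmath$ be the inclusions of $O$ in $Y,Y',\bar Y$. Then the natural map
\[
(j_*\bE)|_C\longrightarrow b_*\bigl((j'_*\bE)|_{b^{-1}C}\bigr)
\]
is an equivalence.
\end{lem}

\begin{proof}
By proper base change, the source is $\bar b_*G$ with $G=(\bar\jmath_*\bE)|_{\bar b^{-1}C}$. It suffices to show that $G$ is the $*$-extension of its restriction to $b^{-1}C$. On $Y_0\times\A^1$, \eqref{eq:kunneth} writes $\bar\jmath_*\bE$ as $F\boxtimes(\Gm\to\A^1)_*\mathbf1$. So $G=F|_{C_0}\boxtimes(\Gm\to\A^1)_*\mathbf1$, and we apply \eqref{eq:kunneth} again.
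\end{proof}

\section{Motivic microlocal homology}\label{sec:mu}

Fix any $\bE\in\SH(S)$. Let $\cA=[\A^1/\Gm]$, which classifies a line bundle $L$ with a section $t$. On any stack over $\cA$, we let $j$ denote the inclusion of the locus $t\neq0$. Put
\[
J=j_*\bE\in\SH(\cA),\qquad J_0=J|_{B\Gm}.
\]
By Lemma \ref{lem:contract}, $J_0\simeq q_*\bE$ for $q\colon S\to B\Gm$.

\subsection{The definition}
Let $Z\to B$ be a quasi-smooth map of stacks, and let $D_{Z/B}$ be its Weil restriction along $0\colon B\to B\times\A^1$. By \cite[Theorem A]{HKR}, this is an Artin stack with a $\Gm$-action. Over $\Gm$ it is $B\times\Gm$. Its zero fiber is the vector bundle stack $N_{Z/B}\to Z$ attached to $\TT_{Z/B}[1]$. Checking on these two loci, we see that $D_{Z/B}\to B\times\A^1$ is quasi-smooth.

Let $\cD\to\cA$ and $n\colon\cN\to Z\times B\Gm$ be the quotients of $D_{Z/B}$ and $N_{Z/B}$ by $\Gm$. Thus $\cN$ classifies triples $(z,L,v)$ with $v$ a section of $z^*\TT_{Z/B}[1]\otimes L^{-1}$. Let $\cT$ classify triples $(z,L,\xi)$ with $\xi\colon z^*\TT_{Z/B}[1]\to L$. It is affine over $Z\times B\Gm$. Let
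\[
\kappa\colon\Xi=\{\xi(v)=1\}\hookrightarrow\cN\times_{Z\times B\Gm}\cT,
\]
and let $\pr_1,\pr_2$ be the projections of this fiber product. For $F\in\SH(\cN)$ put
\begin{equation}\label{eq:four}
\Four(F)=\pr_{2*}\fib\bigl(\pr_1^!F\to\kappa_*\kappa^*\pr_1^!F\bigr)\in\SH(\cT).
\end{equation}
This is an algebraic form of the Fourier--Sato transform. The kernel is dual to that of Wang \cite{Wa}; compare the homogeneous transforms of Laumon \cite{La} and Khan \cite{KhFour}.

\begin{defn}
Put $\spe_{Z/B}=(j_*\bE_B)|_{\cN}$ and $\mu_{Z/B}=\Four(\spe_{Z/B})$. When $B=S$ we write $\mu_Z(\bE)$ and $\rho\colon\cT_Z\to Z$. The closed subsets of $\cT_Z$ are the closed conic subsets $\Lambda\subset T^*[-1]Z$. The \emph{microlocal homology} of $Z$ along $\Lambda$ is
\[
\cH_Z^\Lambda(\bE)=\rho_*\Gamma_\Lambda\,\mu_Z(\bE),\qquad H^\Lambda(Z;\bE)=\Gamma(Z,\cH_Z^\Lambda(\bE)).
\]
\end{defn}

\subsection{Smooth invariance}

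\begin{lem}\label{lem:shriek}
Let $e\colon\mathcal C\to\cT$ be a closed immersion. Then $e^!\Four(F)$ is given by \eqref{eq:four} with $\mathcal C$ in place of $\cT$.
\end{lem}

\begin{proof}
The functor $e^!$ commutes with $\pr_{2*}$ and $\kappa_*$. We must show that the exchange map $\kappa^*e^!\to e^!\kappa^*$ is invertible on $\pr_1^!F$. Consider
\[
c\colon\cN\times_{Z\times B\Gm}\cT\to\cN\times_Z\cT .
\]
It is a base change of the smooth graph map $\cN\to\cN\times B\Gm$, along which $F\boxtimes\mathbf1$ pulls back to $F$. So $\pr_1^!F$ lies in the image of $c^*$. The composite $c\kappa$ is the open immersion of the locus where $\xi(v)$ is invertible. Hence $e^!$ commutes with both $c^*$ and $(c\kappa)^*$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $Z'\to B'$ and $Z\to B$ be quasi-smooth maps, with compatible smooth maps $h\colon Z'\to Z$ and $B'\to B$. Then there is a closed immersion $e\colon\cT\times_ZZ'\to\cT'$, and $e^!\mu_{Z'/B'}\simeq h^*\mu_{Z/B}$. In particular, $\cH^\Lambda_{Z'}(\bE)\simeq h^*\cH^\Lambda_Z(\bE)$ naturally in $\Lambda$.
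\end{prop}

\begin{proof}
The fiber of $\TT_{Z'/B'}[1]\to h^*\TT_{Z/B}[1]$ is the cofiber of $\TT_{Z'/Z}\to\TT_{B'/B}$, which is connective. So $\nu\colon\cN'\to\cN\times_ZZ'$ is a torsor under a vector bundle stack, and its transpose $e$ is a closed immersion. The map $\cD'\to\cD$ is smooth over $t=0$ and over $t\neq0$, hence smooth. By smooth base change, $\spe_{Z'/B'}\simeq\nu^*h^*\spe_{Z/B}$.

By Lemma \ref{lem:shriek}, $e^!\Four(\nu^*F)$ is computed on the fiber product of $\cN'$ with $\cT\times_ZZ'$. On that stack, the locus $\xi(v)=1$ and the object $\pr_1^!\nu^*F$ are both pulled back along the acyclic map $\nu\times\mathrm{id}$. Hence $e^!\Four(\nu^*F)\simeq\Four(F)$. Finally, $\Four$ commutes with $h^*$ by smooth base change. If $B'=B=S$, then $e$ is an isomorphism on truncations, which gives the last assertion.
\end{proof}

\subsection{Vanishing cycles}
Let $Y$ be a smooth stack with a map $w\colon Y\to\cA$, and let $W$ be its zero locus. Put
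\[
\phi_w=\Gamma_W(w^*J)=\fib(w^*J\to j_*\bE).
\]
Up to shift, these are monodromy-invariant vanishing cycles as in \cite{BRTV,Pi}. The unit $\bE\to J$ gives a map $\Gamma_W\bE_Y\to\phi_w$. By smooth base change, $\phi_w$ vanishes where $w$ is smooth.

For the rest of this section, $(X,f)$ is a chart with zero locus $i\colon Z\to X$. Put
\[
\cV=[V^\vee/\Gm],\qquad \cY=X\times\cV\xrightarrow{\ \rho\ }X,\qquad w=\xi(f(x))\colon\cY\to\cA.
\]
Let $P=X\times\PP^{r-1}\subset\cY$ be the complement of the zero section. The critical locus of $w$ is $\cT_Z$, so $\phi_w$ is supported there. The next result is a motivic form of the theorem of \cite{Ki,Sch22}.

\begin{prop}\label{prop:chart}
We have $\mu_Z(\bE)\simeq\phi_w|_{\cT_Z}\tw r$. Hence $i_*\cH_Z^\Lambda(\bE)\simeq\rho_*\Gamma_\Lambda\phi_w\tw r$, naturally in $\Lambda$. Moreover, $\cH^Z_Z(\bE)\simeq\bE_Z$.
\end{prop}

\begin{proof}
We work with $B=X$ and write $\spe=\spe_{Z/X}$. By Proposition \ref{prop:smooth} and the support of $\phi_w$, the first claim reduces to $\mu_{Z/X}\simeq\phi_w|_{Z\times\cV}\tw r$. Here $\cT=Z\times\cV$, and $\cD$ classifies $(x,L,t,v)$ with $v\in V\otimes L^{-1}$ and $f(x)=tv$.

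The map $\pr_1$ is a vector bundle with cotangent complex $V\otimes L^{-1}$. Since $t$ trivializes $L$ where it is nonzero, $\spe\tw{V\otimes L^{-1}}\simeq\spe\tw r$. Writing $g=\pr_1\kappa$ and $a=\pr_2\kappa$, we get
\[
\mu_{Z/X}\tw{-r}\simeq\fib(\pr_{2*}\pr_1^*\spe\to a_*g^*\spe).
\]
Let $\widetilde\Xi\subset\cD\times_{B\Gm}\cV$ be the locus $\xi(v)=1$. It is smooth over $\cD$, so $g^*\spe$ is the restriction to $\Xi$ of $j_*\bE\in\SH(\widetilde\Xi)$. The projection $b\colon\widetilde\Xi\to\cY$ satisfies $wb=t$, and it is an isomorphism over $w\neq0$. The base change maps $t^*J\to j_*\bE$ on $\cD$ and $b^*j_*\bE\to j_*\bE$ on $\widetilde\Xi$ give the vertical arrows in
\[
\begin{tikzcd}
(w^*J)|_{Z\times\cV}\ar[r]\ar[d]&(j_*\bE)|_{Z\times\cV}\ar[d]\\
\pr_{2*}\pr_1^*\spe\ar[r]&a_*g^*\spe.
\end{tikzcd}
\]
The square commutes, because both composites are adjoint to the restriction to $\Xi$ of the map $t^*J\to j_*\bE$ on $\widetilde\Xi$. We claim that the vertical arrows are equivalences. To check this we may take $X$ to be a scheme and forget $\Gm$-equivariance. Let $\widetilde X=\{(x,\ell):f(x)\in\ell\}$, where $\ell$ runs over the lines in $V$.

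For the right arrow, apply Lemma \ref{lem:boundary} with
\[
Y=X\times V^\vee,\quad O=\{w\neq0\},\quad C=Z\times V^\vee,\quad\bar Y=\widetilde X\times V^\vee,\quad Y'=\{\xi|_\ell\neq0\}.
\]
Taking $v\in\ell$ with $\xi(v)=1$ identifies $Y'$ with $\widetilde\Xi$. Locally on $\widetilde X$, the function $s=\xi|_\ell$ is a linear coordinate on $V^\vee$. We have
\begin{equation}\label{eq:sets}
Y'=\{s\neq0\},\qquad O=\{f\neq0,\ s\neq0\},\qquad\bar b^{-1}C=\{f=0\},
\end{equation}
so the lemma applies.

The left arrow is a smooth pullback of the map $J_0|_{Z\times B\Gm}\to n_*\spe$. Apply the lemma with $Y=X\times\A^1$, $O=\{t\neq0\}$ and $C=Z\times0$. Let $\bar Y$ consist of the triples $(x,t,\ell')$, where $\ell'\subset V\oplus\A^1$ is a line containing $(f(x),t)$. Let $Y'=\{\ell'\not\subset V\}$, which is $D_{Z/X}$. Near $\bar Y\setminus Y'$, the line $\ell'$ is the graph of a linear form $s$ on a line $\ell\subset V$, and $t=s(f(x))$. There $\bar Y$ is a line bundle over $\widetilde X$ with fiber coordinate $s$, and \eqref{eq:sets} holds again. This proves the claim, and we pass to horizontal fibers.

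Finally, $\Xi$ is empty over the zero section. So Lemma \ref{lem:shriek} gives $0^!\mu_{Z/X}\simeq n_*\spe\simeq q_*\bE_Z$, whose pushforward to $Z$ is $\bE_Z$.
\end{proof}

We also need a form of dimensional reduction; compare \cite[Appendix A]{Da}.

\begin{prop}\label{prop:dimred}
The composite $\Gamma_Z\bE_X\to\rho_*\Gamma_W\bE_\cY\to\rho_*\phi_w$ is an equivalence. For $\Lambda\supset Z$ we therefore have
\begin{equation}\label{eq:sato}
\Gamma_\Lambda(\cY,\phi_w)\simeq\fib\bigl(\Gamma_Z(X,\bE)\to\Gamma(P\setminus\Lambda,\phi_w)\bigr).
\end{equation}
\end{prop}

\begin{proof}
The composite is the map on horizontal fibers of the square
\[
\begin{tikzcd}
\bE_X\ar[r]\ar[d]&(X\setminus Z\to X)_*\bE\ar[d]\\
\rho_*w^*J\ar[r]&\rho_*j_*\bE.
\end{tikzcd}
\]
The open substack $\{w\neq0\}\subset\cY$ is isomorphic to $\{(x,\xi):\xi(f(x))=1\}$, an affine bundle over $X\setminus Z$. So the right arrow is an equivalence. By Lemma \ref{lem:contract}, $\rho_*w^*J$ is the pushforward of $J_0|_{X\times B\Gm}$. The same lemma for $X\times\cA$ then identifies the left arrow with the equivalence $\bE_X\to(X\times\cA\to X)_*j_*\bE_X$.

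For \eqref{eq:sato}, note that the support of $\phi_w$ meets the zero section only inside $Z\subset\Lambda$. Hence $\Gamma(\cY\setminus\Lambda,\phi_w)\simeq\Gamma(P\setminus\Lambda,\phi_w)$.
\end{proof}

\section{Descent}\label{sec:descent}

Let $Z$ be a quasi-smooth space. Let $\mathrm H(Z)$ be its unstable motivic homotopy category. A stack $M$ over $Z$ defines an object of $\mathrm H(Z)$, by localizing the presheaf $U\mapsto\on{Map}_Z(U,M)$ on $\Sm_Z$. This assignment preserves finite products, takes covers by two open substacks to pushouts, and inverts acyclic maps.

\begin{thm}\label{thm:device}
There are a chart $(X,f)$ and a smooth map $p\colon Z(f)\to Z$ which has a section in $\mathrm H(Z)$.
\end{thm}

We give the proof after recording two consequences.

\begin{cor}\label{cor:descent}
Let $F,G\colon I\to\SH(Z)$ be two small diagrams. If $p^*F\simeq p^*G$, then $F\simeq G$.
\end{cor}

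\begin{proof}
For a stack $U$ over $Z$, let $\on{Iso}(U)$ be the space of equivalences of diagrams $F|_U\simeq G|_U$. On $\Sm_Z$ this is a Nisnevich sheaf. It is $\A^1$-invariant, because $\SH(U)\to\SH(\A^1_U)$ is fully faithful. A point of $\on{Iso}(Z(f))$ gives a map $Z(f)\to\on{Iso}$ in $\mathrm H(Z)$. Composing it with the section gives a point of $\on{Iso}(Z)$.
\end{proof}

\begin{cor}\label{cor:ends}
Let $a\colon Z\to S$ be the structure map. Then $\cH_Z^Z(\bE)\simeq a^*\bE$ and $\cH_Z^{T^*[-1]Z}(\bE)\simeq a^!\bE\tw{-\LL_{Z/S}}$.
\end{cor}

\begin{proof}
All four objects commute with smooth pullback, so it suffices to treat the zero locus of a chart. There $a^!\bE\tw{-\LL_{Z/S}}\simeq i^!\bE_X\tw r$, and Propositions \ref{prop:chart} and \ref{prop:dimred} apply.
\end{proof}

\subsection{The stack of charts}

\begin{con}
Let $R_r\to\A^r$ be the Weil restriction of $Z$ along $0\colon S\to\A^r$. A map $Y\to R_r$ is a pair $(f\colon Y\to\A^r,\ Z(f)\to Z)$. Weil restrictions compose, so
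\[
R_0=Z,\qquad R_r=D_{R_{r-1}/\A^{r-1}}.
\]
By induction, $R_r$ is a stack and is quasi-smooth over $\A^r$. With $\Omega=0\times_{\A^1}0$, its zero fiber is
\[
Q_r=Q_r(Z)=\on{Map}_S(\Omega^{\times r},Z)=N_{Q_{r-1}/S}.
\]
In particular, evaluation at the base point is an acyclic map $Q_r\to Z$. Let $X_r\subset R_r$ be the open substack where $R_r$ is smooth over $S$. Then $X_r\to\A^r$ is a chart, and its zero locus $M_r=X_r\cap Q_r$ is smooth over $Z$.
\end{con}

\begin{lem}\label{lem:acyclic}
The restriction map $Q_{a+b}\to Q_a\times_ZQ_b$ is acyclic.
\end{lem}

\begin{proof}
We claim that $Q_b(Y')\to Q_b(Y)\times_YY'$ is acyclic for every smooth map $Y'\to Y$ of quasi-smooth stacks. For $b=1$ it is a torsor under $\TT_{Y'/Y}[1]$. In general it factors as
\[
Q_1(Q_{b-1}Y')\to Q_1(Q_{b-1}Y)\times_{Q_{b-1}Y}Q_{b-1}Y'\to Q_1(Q_{b-1}Y)\times_YY'.
\]
By induction, the second map is acyclic and $Q_{b-1}Y'\to Q_{b-1}Y$ is smooth. So the first map is acyclic by the case $b=1$. Now apply the claim to $Q_a\to Z$.
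\end{proof}

\begin{lem}\label{lem:KS}
\begin{enumerate}
\item[(i)] If $(Y,g\colon Y\to\A^r)$ is a chart, every \'etale map $Z(g)\to Z$ lifts to $M_r$.
\item[(ii)] A point of $Q_{a+b}$ lies in $M_{a+b}$ if its image in $Q_a$ lies in $M_a$, or if its image in $Q_b$ lies in $M_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R\to\A^r$ be any quasi-smooth map with zero fiber $Q$, and let $y\in Q(k)$ for a field $k$. The triangle of tangent complexes gives an exact sequence
\[
k^r\xrightarrow{\ \delta_y\ }\Ob_Q\otimes k\to\Ob_R\otimes k\to0 .
\]
So $R$ is smooth at $y$ if and only if $\delta_y$ is onto. If $Q$ is smooth over $Z$, the target of $\delta_y$ is $\Ob_Z\otimes k$. Let $R'\to R$ be a map of such stacks over $\A^r$ which is a map over $Z$ on zero fibers. It is compatible with $\delta$. So $R'$ is smooth at a point of its zero fiber if and only if $R$ is smooth at the image.

For (i), apply this to the classifying map $Y\to R_r$. For (ii), let $R'$ be the restriction of $R_{a+b}$ to $\A^a\times0$. It classifies pairs $(f,\ Z(f)\times\Omega^{\times b}\to Z)$, and restricting to $Z(f)$ defines $R'\to R_a$. If $y$ maps into $M_a$, then $R'$ is smooth at $y$. This means that $\delta_y$ is already onto on $k^a\subset k^{a+b}$. The other case is symmetric.
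\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:device}]
Write $F*G=F\sqcup_{F\times G}G$ for the join in $\mathrm H(Z)$. Since $Q_a$ and $Q_b$ are contractible, $M_a*M_b$ is equivalent to the open substack
\[
(M_a\times_ZQ_b)\cup(Q_a\times_ZM_b)\subset Q_a\times_ZQ_b.
\]
By Lemma \ref{lem:acyclic}, this substack is equivalent to its preimage in $Q_{a+b}$. By Lemma \ref{lem:KS}(ii), the preimage lies in $M_{a+b}$. We obtain a map $M_a*M_b\to M_{a+b}$.

Call a space $U$ \'etale over $Z$ \emph{good} if there is a map $U\to M_r$ in $\mathrm H(Z)$ for some $r\geq1$. By Lemma \ref{lem:KS}(i), $U$ is good if it is the zero locus of a chart. Suppose that $U_1\to U\leftarrow U_2$ is an elementary Nisnevich cover with $U_1$ and $U_2$ good. Then $U$ is good, by the composite
\[
U\simeq U_1\sqcup_{U_1\times_UU_2}U_2\to U_1*U_2\to M_a*M_b\to M_{a+b}.
\]
A finite Zariski cover now shows that every affine $U$ is good. The space $Z$ is obtained from affine \'etale $Z$-schemes by finitely many elementary Nisnevich squares \cite[Theorem 3.4.2.1]{SAG}. So $Z$ is good, and we take $X=X_r$.
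\end{proof}

\section{Coherent sheaves and singularity categories}\label{sec:orlov}

In this section $(X,f)$ is a chart with $X$ an affine scheme, and $Z=Z(f)$. We work away from the zero section, so $W\subset P=X\times\PP^{r-1}$ denotes the zero locus of $w\in\Gamma(P,\cO(1))$. Consider
\[
Z\xleftarrow{\ \pr\ }Z\times\PP^{r-1}\xrightarrow{\ \iota\ }W,\qquad\Phi=\iota_*\pr^*\colon\Coh(Z)\to\Coh(W).
\]
Quotients of categories are idempotent completed, and $\Sing=\Coh/\Perf$. For regular sequences, the following is essentially due to Orlov \cite{Or} and Burke--Walker \cite{BuW}. We include a proof for derived zero loci over $S$.

\begin{prop}\label{prop:orlov}
The locus where $\Phi\sF$ is not perfect is the projectivization of the singular support of $\sF$. If $\Lambda\supset Z$, then $\Phi$ induces an equivalence
\[
\Coh(Z)/\Coh_\Lambda(Z)\simeq\Sing(W\setminus\Lambda).
\]
\end{prop}

Let $\sB\subset\Perf(W)$ be the thick subcategory generated by $\cO(1),\dots,\cO(r-1)$.

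\begin{lem}\label{lem:sod}
The functor $\Phi$ is fully faithful and induces $\Coh(Z)\simeq\Coh(W)/\sB$.
\end{lem}

\begin{proof}
Let $0\leq k\leq r-2$. The resolution $\cO_P(-1)\to\cO_P$ of $\cO_W$ shows that $\Gamma(W,\cO(-k))$ is $\cO(X)$ for $k=0$ and vanishes otherwise. So the generators of $\sB$ form an exceptional sequence relative to $X$. As $X$ is regular and $W\to X$ is proper, $\sB$ is right admissible in $\Coh(W)$. Thus $\Coh(W)/\sB\simeq\sB^\perp$. The image of $\Phi$ lies in $\sB^\perp$, since $\cO(-1),\dots,\cO(1-r)$ have no cohomology on $\PP^{r-1}$.

Let $\sK=\ker(V\otimes\cO\to\cO(1))$. On $W$, the map $f$ lifts to a section of $\sK$ with zero locus $Z\times\PP^{r-1}$. So $\iota$ is quasi-smooth, and the right adjoint $\Phi^R=\pr_*\iota^!$ preserves coherence. The fiber of $\cO_W\to\Phi\cO_Z$ is built from the bundles $\bigwedge^k\sK^\vee\cong(\bigwedge^{r-1-k}\sK)(1)$ with $1\leq k\leq r-1$. These lie in $\sB$, by the resolutions
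\[
0\to\textstyle\bigwedge^l\sK\to\bigwedge^lV\otimes\cO\to\bigwedge^{l-1}V\otimes\cO(1)\to\dots\to\cO(l)\to0 .
\]
Hence $\Gamma(Z,\Phi^R\sG)=\Hom(\Phi\cO_Z,\sG)\simeq\Gamma(W,\sG)$ for $\sG\in\sB^\perp$. Taking $\sG=\Phi\sF$ shows that the unit $\sF\to\Phi^R\Phi\sF$ is an equivalence. Since $\cO,\dots,\cO(r-1)$ generate the quasi-coherent complexes on $W$, the same formula shows that $\Phi^R$ is conservative on $\sB^\perp$. So $\Phi\colon\Coh(Z)\to\sB^\perp$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orlov}]
Let $i_W\colon W\to P$ be the inclusion. For $\sG\in\Coh(W)$, the Atiyah class relative to $P$ is a map $\chi\colon\sG\to\sG(-1)[2]$. Its fiber is $i_W^*i_{W*}\sG$, which is perfect because $P$ is regular. If $\chi^d=0$ on an open set, then $\sG$ is there a summand of $\fib(\chi^d)$, and so it is perfect. Conversely, if $\sG$ is perfect on an open set, then $\Ext^{2d}(\sG,\sG(-d))$ vanishes there for $d\gg0$. So $\sG$ is perfect exactly where $\chi$ is nilpotent.

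Let $\chi_1,\dots,\chi_r$ be the operators on $\sF$ attached to the coordinates $\xi_1,\dots,\xi_r$ (Appendix \ref{sec:ss}). They are the components of the Atiyah class of $\sF$ relative to $X$. The map $\iota^*\LL_{W/P}\to\LL_{Z\times\PP^{r-1}/P}$ is the shift of the tautological map $\cO(-1)\to V^\vee\otimes\cO$. Compatibility of Atiyah classes with $\pr^*$ and $\iota^*$, together with adjunction, therefore gives $\Phi(\chi_k)=\xi_k\chi$.

Let $h\in\cO(X)[\xi]$ be homogeneous of degree $d>0$. By full faithfulness, $h$ acts nilpotently on $\sF$ if and only if $h\chi^d$ is nilpotent on $\Phi\sF$. A map of coherent complexes vanishes on $\{h\neq0\}$ exactly when a power of $h$ kills it. So the last condition says that $\chi$ is nilpotent on $\{h\neq0\}$, that is, that $\Phi\sF$ is perfect there. This proves the first assertion.

The functor $\Coh(W)\to\Coh(W\setminus\Lambda)\to\Sing(W\setminus\Lambda)$ is a composite of quotient functors, and it kills $\sB$. By Lemma \ref{lem:sod}, $\Coh(Z)\to\Sing(W\setminus\Lambda)$ is a quotient functor. By the first assertion, its kernel is $\Coh_\Lambda(Z)$.
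\end{proof}

\section{Comparing localizing invariants}\label{sec:compare}

\subsection{Motivic spectra attached to categories}
Let $E$ be a localizing invariant. By this we mean a functor from small, stable, idempotent complete $\Perf(S)$-linear categories to spectra which takes exact sequences to fiber sequences. It need not preserve filtered colimits.

Let $\sC$ be a presheaf of such categories on $\Sm_Y$ which is a module over $\Perf$. Pulling back to $\PP^1_U$ and tensoring with the structure sheaf of the zero section gives a functor $\sC(U)\to\sC(\PP^1_U)$ which vanishes at $\infty$. The resulting \emph{Bott maps} define a prespectrum $\bE(\sC)$ with all terms equal to $E(\sC(-))$. It is functorial in $\sC$.

\begin{defn}\label{def:FTP}
We say that $E$ satisfies (FT) if the following holds for all quasi-smooth spaces $Y$. The prespectrum $\bE(\Perf_Y)$ lies in $\SH(Y)$, and the canonical map $\bE_Y\to\bE(\Perf_Y)$ is an equivalence, where $\bE=\bE(\Perf_S)$.

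We say that $E$ satisfies (P) if, for every chart with $X$ an affine scheme, pushforward induces an equivalence $E(\Coh(Z(f)))\to E(\Perf(X\text{ on }Z(f)))$.
\end{defn}

The first half of (FT) amounts to $\A^1$-invariance of $E(\Perf(-))$, since Nisnevich descent and the projective line formula are automatic. For the rest of this section we assume (FT) and (P). All terms and structure maps of $\bE$ are the same, so $\bE\tw1\simeq\bE$.

The next lemma is the computation of \cite{BRTV,Pi}, with (FT) and (P) in place of the properties of $\KH$.

\begin{lem}\label{lem:sing}
Let $Y$ be a smooth stack with a map $w\colon Y\to\cA$. For $U\in\Sm_Y$, let $W_U\subset U$ be the zero locus. Then the map of prespectra $\bE(\Coh(W_{-}))\to\bE(\Sing(W_{-}))$ is identified with $\Gamma_W\bE_Y\to\phi_w$. On the sources, the identification is induced by pushforward.
\end{lem}

\begin{proof}
By (P) and Nisnevich descent (Lemma \ref{lem:nis}), pushforward gives $\bE(\Coh(W_-))\simeq\Gamma_W\bE_Y$. Put $F_Y=\bE(\Perf(W_-))$. In the universal case $Y=\cA$ every $W_U$ is regular, so $F_\cA\simeq\Gamma_{B\Gm}\bE_\cA$. Hence the cofiber of $F_\cA\to\bE_\cA$ is $J$.

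The pushforward $\Perf(W_U)\to\Perf(U)$ commutes with pullback along all maps of smooth spaces over $\cA$. We obtain a commutative square
\[
\begin{tikzcd}
w^*F_\cA\ar[r]\ar[d]&w^*\bE_\cA\ar[d,equal]\\
F_Y\ar[r]&\bE_Y.
\end{tikzcd}
\]
By base change for closed immersions, the left arrow is the pushforward of $\bE_W\to\bE(\Perf_W)$. It is an equivalence by (FT). So we have a cofiber sequence $F_Y\to\bE_Y\to w^*J$. As $F_Y$ is supported on $W$, applying $\Gamma_W$ gives a cofiber sequence $F_Y\to\Gamma_W\bE_Y\to\phi_w$. Its first map is $\bE(\Perf(W_-))\to\bE(\Coh(W_-))$, and $E$ is localizing.
\end{proof}

\subsection{The comparison map}

\begin{con}
Let $(X,f)$ be any chart, with zero locus $i\colon Z\to X$. Write $Z_U=Z\times_XU$ for $U\in\Sm_X$. The formula $\Phi=\iota_*\pr^*$ makes sense with $\cV$ in place of $\PP^{r-1}$, and it commutes with base change. It gives compatible functors
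\[
\Coh(Z_U)\to\Sing(W_{U'}),\qquad U\in\Sm_X,\quad U'\in\Sm_{U\times\cV}.
\]
If $U'$ avoids $\Lambda$, this functor kills $\Coh_\Lambda(Z_U)$. Away from the zero section, this is Proposition \ref{prop:orlov}. Along the zero section it holds because $\Phi\sF$ is supported over the support of $\sF$, which lies in $\Lambda\cap Z$. By Lemma \ref{lem:sing} we obtain a map of prespectra on $X$, natural in $\Lambda$,
\[
c_\Lambda\colon\bE(\Coh_\Lambda(Z_-))\longrightarrow\rho_*\Gamma_\Lambda\phi_w .
\]
\end{con}

\begin{thm}\label{thm:gci}
The map $c_\Lambda$ is an equivalence.
\end{thm}

\begin{proof}
Both sides consist of Nisnevich sheaves, and $c_\Lambda$ is the same map in every term. So it suffices to compare global sections when $X$ is an affine scheme. Write $T=T^*[-1]Z$.

First let $\Lambda=T$. The pushforward of $\Phi\sF$ to $\cY$ is $\rho^*i_*\sF$. So $c_T$ is the composite
\[
E(\Coh(Z))\to\Gamma_Z(X,\bE)\to\Gamma_W(\cY,\bE)\to\Gamma(\cY,\phi_w).
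\]
This is an equivalence by (P) and Proposition \ref{prop:dimred}.

Next let $\Lambda\supset Z$. On cofibers, $c_\Lambda$ and $c_T$ induce the map
\[
E\bigl(\Coh(Z)/\Coh_\Lambda(Z)\bigr)\to\Gamma(\cY\setminus\Lambda,\phi_w)\simeq\Gamma(P\setminus\Lambda,\phi_w)=E\bigl(\Sing(W_{P\setminus\Lambda})\bigr).
\]
It is induced by $\Phi$, so it is an equivalence by Proposition \ref{prop:orlov}.

For arbitrary $\Lambda$, put $U=X\setminus(\Lambda\cap Z)$. Since $\Lambda$ is closed and conic, it is the part of $\Lambda\cup Z$ lying over $X\setminus U$. By Lemma \ref{lem:nis}, $c_\Lambda(X)$ is the fiber of $c_{\Lambda\cup Z}(X)\to c_{\Lambda\cup Z}(U)$. Both of these are equivalences by the previous case.
\end{proof}

\section{The main theorem and applications}\label{sec:main}

\begin{thm}\label{thm:main}
Let $E$ satisfy {\rm(FT)} and {\rm(P)}, and let $Z$ be a quasi-smooth space. Then $\bE(\Coh_\Lambda)$ lies in $\SH(Z)$, and there are equivalences
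\[
\bE(\Coh_\Lambda)\simeq\cH_Z^\Lambda(\bE),
\]
natural in the closed conic subset $\Lambda\subset T^*[-1]Z$. In particular,
\[
E(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\bE),\qquad E\bigl(\Coh(Z)/\Coh_\Lambda(Z)\bigr)\simeq\Gamma(\cT_Z\setminus\Lambda,\mu_Z(\bE)).
\]
\end{thm}

\begin{proof}
Put $F^\Lambda=\bE(\Coh_\Lambda)$. Its terms are Nisnevich sheaves by Lemma \ref{lem:nis}. So $\A^1$-invariance and invertibility of the Bott maps may be checked on those $U\in\Sm_Z$ which are zero loci in smooth schemes. There they follow from Theorem \ref{thm:gci}. Hence $F^\Lambda\in\SH(Z)$.

Take $p\colon M=Z(f)\to Z$ as in Theorem \ref{thm:device}, with inclusion $i\colon M\to X$. We have equivalences, natural in $\Lambda$,
\[
i_*p^*F^\Lambda\simeq\rho_*\Gamma_\Lambda\phi_w\simeq\rho_*\Gamma_\Lambda\phi_w\tw r\simeq i_*\cH^\Lambda_M(\bE)\simeq i_*p^*\cH_Z^\Lambda(\bE).
\]
They come from Theorem \ref{thm:gci}, the periodicity of $\bE$, and Propositions \ref{prop:chart} and \ref{prop:smooth}, in that order. The functor $i_*$ is fully faithful. Now apply Corollary \ref{cor:descent}, with $I$ the poset of closed conic subsets.
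\end{proof}

The last formula of the theorem shows that $E(\Coh(Z)/\Coh_\Lambda(Z))$ is a Zariski sheaf in the conic open complement of $\Lambda$. So the sheafification performed in \cite{Sch23} is not needed.

\subsection{Algebraic $K$-theory}
Let $\mathrm H\Q\in\SH(S)$ be the Beilinson motivic cohomology spectrum.

\begin{cor}\label{cor:KH}
For every quasi-smooth space $Z$ and every $\Lambda$, we have
\begin{align*}
\KH(\Coh_\Lambda(Z))&\simeq H^\Lambda(Z;\KGL),\\
\KH(\Coh_\Lambda(Z))\otimes\Q&\simeq\textstyle\bigoplus_{k\in\ZZ}H^\Lambda(Z;\mathrm H\Q\tw k),\\
K(\Coh_\Lambda(Z))/n&\simeq H^\Lambda(Z;\KGL/n)\qquad\text{if $n$ is invertible on $S$.}
\end{align*}
\end{cor}

\begin{proof}
By \cite{Ci}, $\KGL$ is stable under pullback and represents $\KH$ on noetherian schemes of finite dimension. Also, $\KH$ is insensitive to derived structure \cite{LT}. This gives (FT), with $\bE=\KGL$.

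For (P), note that $\Coh(Z)\otimes\Perf(\A^d)\simeq\Coh(\A^d_Z)$. By the theorem of the heart \cite{Ba,AGH}, its nonconnective $K$-theory is the $G$-theory of the truncation of $\A^d_Z$. By Quillen's localization theorem \cite{Qu}, this is $K(\A^d_X\text{ on }\A^d_Z)$. Geometric realization over $d$ gives (P), and hence the first formula.

The functor $\bE\mapsto H^\Lambda(Z;\bE)$ preserves colimits. Indeed, by Mayer--Vietoris and \eqref{eq:sato}, it is a finite limit of functors built from pullbacks, pushforwards and global sections on noetherian schemes. So the second formula follows from $\KGL\otimes\Q\simeq\bigoplus_k\mathrm H\Q\tw k$ \cite[\S14.1]{CD}. The third holds because $K/n\simeq\KH/n$ on $\ZZ[1/n]$-linear categories \cite{Ta}.
\end{proof}

\begin{exmp}
Take $X=S$ and $f=0$. Then $\phi_w$ is the pushforward of $\bE$ along $V^\vee\to\cV$, so $\KH(\Coh_\Lambda(Z))\simeq G(\Lambda)$. For the cone $\xi_1\xi_2=\xi_3^2$ in $\A^3_\C$ we get $\KH_0=\ZZ\oplus\ZZ/2$. Periodic cyclic homology does not see the torsion class.
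\end{exmp}

\subsection{Topological $K$-theory and periodic cyclic homology}
Let $S=\Spec\C$. Let $\mathrm B^*$ be the Betti realization, with right adjoint $\mathrm B_*$. For a spectrum $A$, put $H^\Lambda(Z;A)=H^\Lambda(Z;\mathrm B_*A)$. We write $C^*(-,-;A)$ for the $A$-cohomology spectrum of a pair of topological spaces.

\begin{prop}\label{prop:betti}
The spectrum $H^\Lambda(Z;\Sph)$ is finite, and $H^\Lambda(Z;A)\simeq H^\Lambda(Z;\Sph)\otimes A$. Suppose that $Z=Z(f)$ with $X$ a smooth variety of dimension $m$, and let $Y_+=w^{-1}(\mathbb R_{\geq0})\subset X\times V^\vee$. Then, naturally in $\Lambda$,
\[
H^\Lambda(Z;A)\simeq C^*(Y_+,Y_+\setminus\Lambda;A)[2r],\qquad H^\Lambda(Z;\C)\simeq(\Gamma_\Lambda\varphi_{T^*[-1]Z})[r-m].
\]
\end{prop}

\begin{proof}
Semialgebraic pairs have finite homotopy type. So the first sentence follows from the rest by Mayer--Vietoris. As in Theorem \ref{thm:gci}, we may assume $\Lambda\supset Z$.

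Let $a\colon U\to S$ be a variety and let $F\in\SH(U)$ be compact. Since $\SH(\C)$ is generated by dualizable objects, we have $a_*(F\otimes a^*\mathrm B_*A)\simeq\mathrm B_*(\mathrm B^*a_*F\otimes A)$. Betti realization commutes with the six operations on compact objects \cite{Ay}. With \eqref{eq:kunneth}, this shows that \eqref{eq:sato} may be computed with analytic sheaves of spectra. The twist $\tw r$ becomes $[2r]$.

The quotient of $Y_+\setminus X$ by $\mathbb R_{>0}$ is the pullback, along the section $w$, of the real oriented blow-up of the zero section of $\cO(1)$. By proper base change, $w^*J$ is the pushforward of $A$ along $Y_+\setminus X\to P$. Put $Y_{>}=w^{-1}(\mathbb R_{>0})$. Then
\[
\Gamma(P\setminus\Lambda,\phi_w)\simeq C^*(Y_+\setminus(X\cup\Lambda),\,Y_>;A).
\]
The space $Y_+$ contracts onto $X$, and $Y_>\to X\setminus Z$ is a fiber bundle with convex fibers. So $\Gamma_Z(X,A)\simeq C^*(Y_+,Y_>;A)$, and the map in \eqref{eq:sato} is restriction. Its fiber is $\Gamma_{X\cup\Lambda}(Y_+,A)$.

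The $!$-restriction of $A_{Y_+}$ to $w^{-1}(0)$ is the vanishing cycle sheaf $\fib(A\to\psi_wA)$. It is supported on $T^*[-1]Z$, so we may replace the support $X\cup\Lambda$ by $\Lambda$. For $A=\C$ this sheaf is $\varphi_{T^*[-1]Z}[-m-r]$.
\end{proof}

\begin{cor}\label{cor:top}
For every quasi-smooth space $Z$ over $\C$ and every $\Lambda$,
\[
\Ktop(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\KU),\qquad\HP(\Coh_\Lambda(Z))\simeq H^\Lambda(Z;\C)[u^{\pm1}].
\]
\end{cor}

\begin{proof}
Both invariants satisfy (P) by \cite[Appendix A]{KhLattice}. For $\HP$ this rests on Preygel's theorem; another proof is in \cite{BrW}.

For separated $Y$ of finite type, $\Ktop(\Perf(Y))$ is the complex $K$-theory of $Y(\C)$, compatibly with pullback and with multiplication by vector bundles \cite{Bl,AH}. It is insensitive to derived structure \cite{Ko}. So $\bE\simeq\mathrm B_*\KU$. The comparison map in (FT) is a map of cdh sheaves, the source being one by \cite{Ci}. It is an equivalence on smooth schemes, hence everywhere by resolution of singularities.

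Finally, $\Ktop(\Perf(Y))\otimes\C\simeq\HP(\Perf(Y))$ for every space $Y$ \cite{Bl,Ko,KhLattice}. So $\HP$ satisfies (FT), with $\bE\simeq\mathrm B_*\C[u^{\pm1}]$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:betti}.
\end{proof}

\subsection{The hypotheses are needed}\label{ssec:sharp}
In the first two examples, $S=\Spec k[t]$ for a field $k$. Let $i$ and $j$ be the inclusions of the origin and of its complement.

\begin{exmp}
The invariant $E(\sC)=\KH(\sC[t^{-1}])$ satisfies (P), and $\bE=j_*\KGL$. Let $Z$ be the origin. Then $E(\Perf(Z))=0$, whereas $H^Z(Z;\bE)=\Gamma(Z,i^*j_*\KGL)\simeq\KH(\Gm)\neq0$. So (FT) cannot be dropped.
\end{exmp}

\begin{exmp}
The invariant $E(\sC)=\KH(\sC\otimes_{k[t]}k)$ has $\bE=i_*\KGL$, and it satisfies (FT) by proper base change. Let $Z=\{xy=t\}\subset\A^2_S$, which is regular, and let $Z_0=\{xy=0\}$ be its special fiber. Then $\pi_0E(\Coh(Z))=\KH_0(Z_0)=\ZZ$, whereas $\pi_0H^{T^*[-1]Z}(Z;\bE)=G_0(Z_0)=\ZZ^2$. So (P) cannot be dropped.
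\end{exmp}

\begin{exmp}
For $Z=B(\ZZ/2)$ over $\C$, we have $\HP_0(\Perf(Z))=\C^2$, whereas the complex cohomology of $Z$ is $\C$. So the formula for $E(\Coh_\Lambda(Z))$ does not extend as it stands to stacks.
\end{exmp}

\appendix

\section{Singular support}\label{sec:ss}

The theory of \cite{AG} is written in characteristic zero. We recall the part that we use, in a form valid over $S$.

Let $Z$ be affine and quasi-smooth. The Atiyah class $\sF\to\sF\otimes\LL_{Z/S}[1]$ is natural in $\sF$ and compatible with pullback. Contracting it with $v\in\Ob_Z$ gives a natural transformation $\chi_v\colon\mathrm{id}\to[2]$. These transformations commute by naturality, so we get a graded ring map
\[
\Sym\Ob_Z\to\textstyle\bigoplus_d\Ext^{2d}(\sF,\sF).
\]
The \emph{singular support} of $\sF\in\Coh(Z)$ is the zero locus of its kernel. It meets the zero section in the support of $\sF$. Thus $\sF$ lies in $\Coh_\Lambda(Z)$ if and only if every homogeneous function vanishing on $\Lambda$ acts nilpotently on $\sF$. This is a thick subcategory.

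By flat base change, singular support commutes with smooth pullback. So the definition extends to spaces and stacks. A morphism in $\Sm_Z$ is quasi-smooth and induces an isomorphism on $\Ob$. Hence pullback along it preserves $\Coh_\Lambda$.

\begin{lem}\label{lem:nis}
Let $Z$ be a quasi-smooth space and $E$ a localizing invariant. Then $E(\Coh_\Lambda(-))$ is a Nisnevich sheaf on $\Sm_Z$. If $U\subset Z$ is open and $\Lambda'$ is the part of $\Lambda$ over $Z\setminus U$, then $\Coh_{\Lambda'}(Z)\to\Coh_\Lambda(Z)\to\Coh_\Lambda(U)$ is exact.
\end{lem}

\begin{proof}
We claim that, for every \'etale map of spaces $g\colon U\to Z$,
\[
\Coh_\Lambda(Z)\otimes_{\Perf(Z)}\Perf(U)\simeq\Coh_\Lambda(U).
\]
Granting this, both assertions follow from Thomason's localization sequence and Nisnevich descent for localizing invariants \cite[Appendix A]{CMNN}, applied to $E(\Coh_\Lambda(Z)\otimes_{\Perf(Z)}-)$.

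Suppose first that $U$ and $Z$ are affine. The functor is fully faithful by flat base change. A coherent sheaf $\sF$ on $U$ is a summand of $g^*g_*\sF$, hence of $g^*\sG$ for a coherent subsheaf $\sG\subset g_*\sF$. So $g^*\Coh(Z)$ generates $\Coh(U)$ as a thick subcategory.

Choose homogeneous equations $h_1,\dots,h_k$ for $\Lambda$. Let $\on{Kos}(\sF)$ be the iterated cofiber of their actions on $\sF$, as in \cite[\S5]{BIK}. This is an exact functor which commutes with $g^*$. It lands in $\Coh_\Lambda$, because $h_l^2$ kills the cofiber of $h_l$. If the $h_l$ act nilpotently on $\sF$, then $\sF$ lies in the thick subcategory generated by $\on{Kos}(\sF)$. So $\Coh_\Lambda(U)$ is generated by $g^*\on{Kos}(\Coh(Z))$, which proves the claim in the affine case.

The categories $\on{Ind}\Coh_\Lambda(U)$, for $U$ affine and \'etale over a general $Z$, therefore form a locally compactly generated quasi-coherent sheaf of categories. On a space, such a sheaf is recovered from its global sections by base change, and those are compactly generated, with compact objects the locally compact ones \cite[Theorems 10.2.0.2 and 10.3.2.1]{SAG}. These objects form $\Coh_\Lambda(Z)$, so the claim follows.
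\end{proof}

\begin{thebibliography}{CMNN}
\small
\bibitem[AGH]{AGH} B. Antieau, D. Gepner, J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem[AH]{AH} B. Antieau, J. Heller, \emph{Some remarks on topological $K$-theory of dg categories}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem[AG]{AG} D. Arinkin, D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).
\bibitem[Ay]{Ay} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[Ba]{Ba} C. Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. 151 (2015).
\bibitem[BIK]{BIK} D. Benson, S. Iyengar, H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
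\bibitem[Bl]{Bl} A. Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos. Math. 152 (2016).
\bibitem[BRTV]{BRTV} A. Blanc, M. Robalo, B. To\"en, G. Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, arXiv:1607.03012.
\bibitem[BrW]{BrW} M. Brown, M. Walker, \emph{D\'evissage for periodic cyclic homology of complete intersections}, Ann. K-Theory 9 (2024).
\bibitem[BuW]{BuW} J. Burke, M. Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[CDA]{CDA} C. Chowdhury, A. D'Angelo, \emph{Non-representable six-functor formalisms}, arXiv:2409.20382.
\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).
\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
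\bibitem[CMNN]{CMNN} D. Clausen, A. Mathew, N. Naumann, J. Noel, \emph{Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Da]{Da} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem[FT85]{FT} B. Feigin, B. Tsygan, \emph{Additive $K$-theory and crystalline cohomology}, Funct. Anal. Appl. 19 (1985).
\bibitem[HKR]{HKR} J. Hekking, A. Khan, D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.
\bibitem[Kh16]{KhThesis} A. Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, thesis, Duisburg--Essen, 2016.
\bibitem[Kh23a]{KhLattice} A. Khan, \emph{The lattice property for perfect complexes on singular stacks}, arXiv:2308.01617.
\bibitem[Kh23b]{KhFour} A. Khan, \emph{The derived homogeneous Fourier transform}, arXiv:2311.13270.
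\bibitem[Kh25]{KhLisse} A. Khan, \emph{Lisse extensions of weaves}, arXiv:2501.04114.
\bibitem[KK]{KK} A. Khan, T. Kinjo, \emph{3d cohomological Hall algebras for local surfaces}, preprint, 2023.
\bibitem[Ki]{Ki} T. Kinjo, \emph{Virtual classes via vanishing cycles}, arXiv:2109.06468.
\bibitem[Ko]{Ko} A. Konovalov, \emph{Nilpotent invariance of semi-topological $K$-theory of dg-algebras and the lattice conjecture}, preprint, 2021.
\bibitem[LT]{LT} M. Land, G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France 131 (2003).
\bibitem[LMB]{LMB} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem[Lu]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018 version.
\bibitem[Or]{Or} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
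\bibitem[PT]{PT} T. P\u{a}durariu, Y. Toda, \emph{Topological $K$-theory of quasi-BPS categories of symmetric quivers with potential}, arXiv:2309.08432.
\bibitem[Pi]{Pi} M. Pippi, \emph{Motivic and $\ell$-adic realizations of the category of singularities of the zero locus of a global section of a vector bundle}, arXiv:2009.13359.
\bibitem[Pr]{Pr} A. Preygel, \emph{Ind-coherent complexes on loop spaces and connections}, Contemp. Math. 643 (2015).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341 (1973).
\bibitem[Sch22]{Sch22} K. Schefers, \emph{Microlocal homology}, arXiv:2205.12436.
\bibitem[Sch23]{Sch23} K. Schefers, \emph{A microlocal Feigin--Tsygan--Preygel theorem}, arXiv:2310.11045.
\bibitem[Ta]{Ta} G. Tabuada, \emph{$\A^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}, Ann. K-Theory 2 (2017).
\bibitem[Wa]{Wa} J. Wang, \emph{A new Fourier transform}, Math. Res. Lett. 22 (2015).
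\end{thebibliography}

\end{document}
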